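\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Ga}{\Gamma_{\mathfrak S}}
\newcommand{\E}{\mathbb E}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Connectivity of the prosoluble graph of a profinite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The prosoluble graph of a profinite group $G$ has as vertices the elements outside the prosoluble radical $R(G)$, two of them being adjacent when they generate a prosoluble subgroup. Detomi, Lucchini, Morigi and Shumyatsky asked whether this graph can be disconnected. We prove that it is disconnected for every nonabelian free profinite group. On the other hand, it is connected if $G/R(G)$ has torsion. It is also connected if the alternating composition factors of $G$ have degree at most $a$, and then its diameter is $O(\log a)$, which is best possible. For countably based $G$, the graph either has finite diameter or has continuum many components, all conjugate, dense and of measure zero. The graph of the absolute Galois group of a number field is connected if and only if the field has a real place.
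\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a nonprosoluble profinite group and let $R(G)$ be its largest normal prosoluble subgroup. The prosoluble graph $\Ga(G)$ has vertex set $G\setminus R(G)$, and distinct vertices $x,y$ are joined when the closed subgroup $\langle x,y\rangle$ is prosoluble. Thus the neighbours of $x$ are described by its solubilizer
\[\Omega_{\mathfrak S}(x,G)=\{y\in G\mid \langle x,y\rangle \text{ is prosoluble}\}.\]

For finite groups this graph is always connected, by a theorem of Akbari, Lewis, Mirzajani and Moghaddamfar \cite{almm}. Burness, Lucchini and Nemmi \cite{BLN} showed that its diameter is at most $5$. These results do not pass to inverse limits, because the inner vertices of paths in the finite quotients may converge to the identity.

Detomi, Lucchini, Morigi and Shumyatsky \cite{DLMS} proved that $\Ga(G)$ is connected if all solubilizers have positive Haar measure, by showing that $G/R(G)$ is then finite. They left open, as a difficult problem, whether $\Ga(G)$ can ever be disconnected. Solubilizers of positive measure have been studied further in \cite{Lsol,GLO}, but to our knowledge the problem has remained open. Our first result solves it. The symbol $\amalg$ denotes the free profinite product.

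\begin{thm}\label{free}
Let $G=H_1\amalg H_2$, where $H_1$ and $H_2$ are nontrivial torsion-free profinite groups. If $1\ne x\in H_1$ and $1\neq y\in H_2$, then $x$ and $y$ are vertices lying in different components of $\Ga(G)$. In particular, the prosoluble graph of a nonabelian free profinite group is disconnected.
\end{thm}

These groups are torsion-free and have arbitrarily large alternating composition factors. (The composition factors of a profinite group are those of its finite continuous quotients.) The next two theorems show that, modulo the radical, every example must have both properties.

\begin{thm}\label{alternating}
There is an absolute constant $c$ with the following property. Let $a\ge5$, and let $G$ be a nonprosoluble profinite group with an open normal subgroup that has no composition factor $\alt(m)$ with $m>a$. Then $\Ga(G)$ is connected and its diameter is at most $c\log a$.
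\end{thm}

\begin{thm}\label{torsion}
Let $G$ be a profinite group such that $G/R(G)$ contains an element of prime order $p$. Then $\Ga(G)$ is connected and its diameter is bounded in terms of $p$ only. If $p=2$, the diameter is at most $9$.
\end{thm}

Theorem \ref{alternating} puts no restriction on the number of nonabelian composition factors or on the ranks of those of Lie type. In contrast with the finite case, neither theorem holds with an absolute bound.

\begin{prop}\label{sharp}
For every $a\geq5$ there is a $2$-generated nonprosoluble profinite group, with no composition factor $\alt(m)$ for $m>a$, whose prosoluble graph has diameter at least $\lfloor\log_3a\rfloor$. Moreover, the diameter of $\Ga(C_p\amalg C_p)$ tends to infinity with the prime $p$.
\end{prop}

The two necessary conditions for disconnectedness are not sufficient in general: if $F$ is a nonabelian free profinite group, then $\Ga(F\times F)$ is easily seen to be connected. For two natural families, however, torsion decides the question.

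\begin{thm}\label{families}
\begin{enumerate}
\item Let $H_1,H_2$ be nontrivial profinite groups, not both of order $2$. Then $\Ga(H_1\amalg H_2)$ is connected if and only if $H_1$ or $H_2$ has a nontrivial element of finite order.
\item Let $G$ be the absolute Galois group of a countable Hilbertian field $K$. Then $\Ga(G)$ is connected if and only if $K$ is formally real.
\end{enumerate}
\end{thm}

We also show that connectivity can fail only in an extreme way.

\begin{thm}\label{dichotomy}
Let $G$ be a nonprosoluble profinite group. Every ball of radius $6$ in $\Ga(G)$ is dense in $G\setminus R(G)$, and $G$ permutes the components of $\Ga(G)$ transitively by conjugation. If $G$ is countably based, then one of the following holds:
\begin{enumerate}
\item $\Ga(G)$ is connected and has finite diameter;
\item $\Ga(G)$ has $2^{\aleph_0}$ components, each meagre and of Haar measure zero.
\end{enumerate}
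\end{thm}

For example, the graph of the absolute Galois group of $\mathbb Q$ has diameter at most $9$. In the subgroup of index $2$ fixing $\sqrt{-1}$, two random elements are almost surely not joined by any path.

The proof of Theorem \ref{free} counts solubilizers in wreath products. It is similar in spirit to the estimates for groups generated by a chain of commuting elements of infinite order \cite{AGN}. For Theorems \ref{alternating} and \ref{torsion} we lift a path through a chief series, keeping both its length and its ends fixed. The use of Sylow normalizers to pass through nonabelian chief factors is classical (see \cite{AG,GLMS}), and we need the factorizations of simple groups from \cite{CGLMS,GLMS}. For odd $p$, Theorem \ref{torsion} also requires solving arbitrarily large sparse systems of equations in an alternating group (Proposition \ref{equations}). The connectivity results depend on the classification of finite simple groups.

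\section{Proof of Theorem \ref{dichotomy}}

Unless stated otherwise, subgroups are closed and homomorphisms are continuous. A \emph{walk} of length $r$ in a profinite group is a sequence $y_0,\dots,y_r$ such that each $\langle y_{i-1},y_i\rangle$ is prosoluble. Repeated and trivial terms are allowed. The walks of length $r$ form a closed subset of $G^{r+1}$.

A $p$-element is an element generating a pro-$p$ group. We write $x_p$ for the $p$-part of $x$. Since taking $p$-parts commutes with homomorphisms, a subgroup containing a preimage of a $p$-element contains a preimage that is a $p$-element.

The components of $\Ga(G)$ are the preimages of those of $\Ga(G/R(G))$, and the two graphs have the same diameter. The projection onto $G/R(G)$ is open and preserves Haar measure. So in Theorems \ref{alternating}, \ref{torsion} and \ref{dichotomy} we may assume that $R(G)=1$. The distance $\delta(x,y)$ in $\Ga(G)$ is then the least length of a walk of nontrivial elements from $x$ to $y$.

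When $R(G)=1$, let $\mathcal N$ be the family of open normal subgroups $N$ with $R(G/N)=1$. It is closed under finite intersections and has trivial intersection, so it is a base of neighbourhoods of $1$.

We use the following facts from \cite{BLN}. If $T\neq1$ is a finite group with $R(T)=1$, then $\Ga(T)$ has diameter at most $5$. Moreover, unless $T\cong M_{23}$, every vertex is within distance $2$ of an involution.

\begin{lemma}\label{supplement}
Let $N$ be a normal subgroup and $P$ a Sylow $p$-subgroup of a profinite group $G$. There is a subgroup $L\geq P$ such that $LN=G$ and $L\cap N$ is prosoluble.
\end{lemma}

\begin{proof}
Put $P_0=P\cap N$ and $H=N_G(P_0)$. Then $P\le H$, and $HN=G$ by the Frattini argument. The pro-$p'$ group $(H\cap N)/P_0$ has a $P$-invariant Sylow $2$-subgroup $Q/P_0$, by coprime action. Let $L=N_H(Q)$. A second Frattini argument gives $L(H\cap N)=H$. The factors of the normal series $1\le P_0\le Q\le L\cap N$ are pro-$p$, pro-$2$ and of odd order, so $L\cap N$ is prosoluble by the Feit--Thompson theorem.
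\end{proof}

\begin{lemma}\label{dense}
Suppose that $R(G)=1$ and $1\ne x\in G$.
\begin{enumerate}
\item If $1\ne z\in G$ and $N$ is an open normal subgroup, then $zN$ contains an element $y\ne1$ with $\delta(x,y)\le6$. If $z$ is a $q$-element, $y$ can be taken to be a $q$-element.
\item If $G$ is infinite, there is a $2$-element $y\neq1$ with $\delta(x,y)\le3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $p$ with $x_p\ne1$, and $N\in\mathcal N$ with $x_p\notin N$. Consider a walk $x_pN=z_0,z_1,\dots,z_r$ of nontrivial elements of $G/N$. Replacing the inner terms by suitable powers, we may assume that they have prime power order.

Put $y_0=x_p$. Suppose that $i<r$ and that $z_i$ has been lifted to an element $y_i$ of a Sylow subgroup of $G$. By Lemma \ref{supplement}, $y_i$ lies in a supplement $L$ to $N$ with $L\cap N$ prosoluble. Choose $y_{i+1}\in L$ over $z_{i+1}$, taking a $q$-element if $z_{i+1}$ is a $q$-element. Then $\langle y_i,y_{i+1}\rangle$ is prosoluble. In this way we obtain a walk $x,y_0,\dots,y_r$ of nontrivial elements.

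For (1), shrink $N$ so that also $z\notin N$, and take $r=5$ and $z_r=zN$. For (2), take $|G:N|>|M_{23}|$, $r=2$ and $z_r$ an involution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
We may assume that $R(G)=1$ and that $G$ is infinite. The density statement is Lemma \ref{dense}(1). By Lemma \ref{dense}(2), each component contains all the nontrivial elements of some Sylow $2$-subgroup. So the components are conjugate.

Let $G$ be countably based and let $C$ be the component of a vertex $x$. For $N\in\mathcal N$, let $B_{r,N}$ be the set of ends of the walks of length $r$ that start at $x$ and avoid $N$. These countably many compact sets have union $C$.

Suppose that some $B=B_{r,N}$ has positive measure. The abstract subgroup $U=\{g\in G\mid C^g=C\}$ contains $C$, because every element centralizes itself. Hence $U$ contains $BB^{-1}$, which is a neighbourhood of $1$ by the Steinhaus--Weil theorem. So $U$ is open. It is also dense, so $U=G$, and by transitivity $C=G\setminus\{1\}$. By the Baire category theorem some $B_{r',N'}$ has nonempty interior. Every vertex is within distance $6$ of this set, so the diameter is at most $2(r'+6)$.

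Otherwise all the sets $B_{r,N}$ are null, hence nowhere dense, and so all components are null and meagre. The relation of lying in the same component is $F_\sigma$ on the perfect Polish space $G\setminus\{1\}$. It is meagre by the Kuratowski--Ulam theorem, and Mycielski's theorem gives $2^{\aleph_0}$ pairwise unrelated elements (see \cite[8.41 and 19.1]{Kechris}).
\end{proof}

\section{Alternating composition factors of bounded degree}\label{sec:chains}

In Lemma \ref{dense} we had no control over the last term of the lifted walk. We now show how to prescribe both ends.

Let $M$ be a normal subgroup of a finite group $G$. Call $L\le G$ \emph{admissible} if $LM=G$ and $L\cap M$ is soluble. A \emph{chain} is a sequence of admissible subgroups in which the intersection of any two consecutive terms is admissible. A conjugate of a chain is a chain, and a chain can be lengthened by repeating a term. If two elements of an admissible subgroup generate a soluble group modulo $M$, then they generate a soluble group.

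\begin{lemma}\label{along}
Let $L_1,\dots,L_h$ be a chain and let $z_0,\dots,z_h$ be a walk in $G/M$. Any preimages $y_0\in L_1$ of $z_0$ and $y_h\in L_h$ of $z_h$ are the ends of a walk $y_0,\dots,y_h$ lifting the given one. If $0<i<h$ and $z_i$ is a $p_i$-element, then $y_i$ can be taken to be a $p_i$-element.
\end{lemma}

\begin{proof}
For $0<i<h$ choose $y_i$ in the supplement $L_i\cap L_{i+1}$.
\end{proof}

For a nonabelian simple group $S$, we use the same terminology for the normal subgroup $S$ of $A=\aut(S)$. Suppose that $M=S^n$ is normal in $G$. Conjugation gives a homomorphism $G\to A\wr\sym(n)$. For $K\le A$, let $\widehat K$ be the preimage of $K\wr\sym(n)$ in $G$. If $K$ is admissible, then so is $\widehat K$: indeed $K\wr\sym(n)$ supplements $S^n$, and $\widehat K\cap M=(K\cap S)^n$. The map $K\mapsto\widehat K$ preserves intersections.

\begin{lemma}\label{hat}
Let $K_1,\dots,K_w$ be a chain in $A$. If all the coordinates of $u\in M$ lie in $K_w\cdots K_1$, then there is a chain in $G$ with $w$ terms from $\widehat K_1$ to $\widehat K_w^{\,u}$.
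\end{lemma}

\begin{proof}
Write a coordinate of $u$ as $k_w\cdots k_1$ with $k_i\in K_i$. Choose $e\in K_1\cap K_2$ with $ek_1\in S$, and replace $(k_2,k_1)$ by $(k_2e^{-1},ek_1)$. Continuing in this way we arrange that $k_1,\dots,k_{w-1}\in S$, and then also $k_w\in S$. Hence $u=u_w\cdots u_1$ with $u_i\in\widehat K_i\cap M$.

Put $g_i=u_i\cdots u_1$ and $L_i=\widehat K_i^{\,g_i}$. Then $L_1=\widehat K_1$, $L_w=\widehat K_w^{\,u}$ and $L_i\cap L_{i+1}=(\widehat K_i\cap\widehat K_{i+1})^{g_i}$.
\end{proof}

Let $w(S)$ be the least number of terms of a chain in $A$ whose product is $A$.

\begin{lemma}\label{simple}
\begin{enumerate}
\item If $m\ge7$, any two Sylow $2$-subgroups of $\sym(m)$ are the ends of a chain with three terms, and $w(\alt(m))<8\log_2m$.
\item For the other nonabelian finite simple groups, $w(S)$ is bounded by an absolute constant.
\end{enumerate}
\end{lemma}

\begin{proof}
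(1) A Sylow $2$-subgroup of $\sym(m)$ contains three disjoint transpositions. So, given Sylow $2$-subgroups $P$ and $P'$, there are disjoint transpositions $\tau\in P$ and $\tau'\in P'$. A Sylow $2$-subgroup containing $\langle\tau,\tau'\rangle$ serves as the middle term. By \cite[Section 3.1]{GLMS}, $\sym(m)$ is a product of fewer than $4\log_2m$ Sylow $2$-subgroups. Inserting middle terms gives the bound.

(2) Suppose that $S$ is of Lie type and is not the Tits group. This includes $\alt(5)$ and $\alt(6)$. Let $B,B^-$ be opposite Borel subgroups, and put $K=N_A(B)$ and $K^-=N_A(B^-)$. Then $K\cap S=B$ and $K^-\cap S=B^-$ are soluble. The standard diagonal, field and graph automorphisms lie in $K\cap K^-$ and generate $A$ modulo $S$ \cite[Theorem 2.5.1]{GLS}. Thus $K,K^-,K$ is a chain. Since $S=BB^-B$ \cite[Theorem 3]{CGLMS}, we have $w(S)\le3$.

For each of the remaining $27$ groups it suffices to show that $w(S)$ is finite. If $S$ is sporadic, then $A=S\langle\tau\rangle$ for some involution $\tau$ \cite{Atlas}. The conjugates of $\tau$ generate $A$, so $A=\langle\tau_1\rangle\cdots\langle\tau_w\rangle$ for suitable conjugates $\tau_i$. The dihedral groups $\langle\tau_i,\tau_{i+1}\rangle$ form a chain with product $A$.

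If $S$ is the Tits group, then $A={}^2F_4(2)$ and $|A:S|=2$. The two maximal parabolic subgroups containing a given Sylow $2$-subgroup of $A$ are soluble and generate $A$. Taking them alternately gives the required chain.
\end{proof}

\begin{lemma}\label{twoends}
Let $M$ be a minimal normal subgroup of a finite group $G$. Let $z_0,\dots,z_r$ be a walk in $G/M$, with $r\geq 3$, in which $z_i$ is a $p_i$-element, $p_0=p_1$ and $p_{r-1}=p_r$. If $M=S^n$ is nonabelian, assume that $r\ge w(S)+2$. Let $y_0$ be a $p_0$-element over $z_0$ and $y_r$ a $p_r$-element over $z_r$. Then the walk lifts to a walk $y_0,\dots,y_r$ in which each $y_i$ is a $p_i$-element.
\end{lemma}

\begin{proof}
If $M$ is abelian, every lift of a walk is a walk. Otherwise, let $K_1,\dots,K_w$ be a chain with $A=K_w\cdots K_1$ and $w=r-2$.

By Lemma \ref{supplement}, $y_0$ lies in an admissible subgroup $L$ containing a Sylow $p_0$-subgroup of $G$. Choose a $p_1$-element $y\in\widehat K_1$ over $z_1$. Some conjugate of $y$ lies in $L$. As $G=ML$, we have $y^u\in L$ for some $u\in M$. Put $y_1=y^u$. Then $y_1\in\widehat K_1^{\,u}$ lies over $z_1$, and $\langle y_0,y_1\rangle$ is soluble.

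In the same way we find $v\in M$ and a $p_{r-1}$-element $y_{r-1}\in\widehat K_w^{\,v}$ over $z_{r-1}$ such that $\langle y_{r-1},y_r\rangle$ is soluble. Apply Lemma \ref{hat} to $vu^{-1}$ and conjugate by $u$. This gives a chain with $r-2$ terms from $\widehat K_1^{\,u}$ to $\widehat K_w^{\,v}$, and Lemma \ref{along} supplies the remaining $y_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alternating}]
Assume that $R(G)=1$, and let $H$ be the given open normal subgroup. By Lemma \ref{simple} there is an integer $w\ge5$, with $w=O(\log a)$, such that $w(S)\le w$ for every nonabelian composition factor $S$ of $H$. Put $r=w+2$.

Let $x,y\neq1$. Choose primes $p,q$ and $N_0\in\mathcal N$ such that $N_0\le H$ and $x_p,y_q\notin N_0$. Since $\Ga(G/N_0)$ has diameter at most $5$, there is a walk $z_0,\dots,z_r$ of nontrivial elements of prime power order in $G/N_0$ with
\[z_0=z_1=x_pN_0,\qquad z_{r-1}=z_r=y_qN_0.\]

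For an open normal subgroup $N\le N_0$ of $G$, let $Y_N$ be the set of sequences in $G$ that lift $z_0,\dots,z_r$, start at $x_p$, end at $y_q$, and are walks modulo $N$. Applying Lemma \ref{twoends} successively to the chief factors of $G$ between $N_0$ and $N$ shows that $Y_N\ne\emptyset$. The sets $Y_N$ are closed and decrease with $N$. By compactness they have a common member, which is a walk of nontrivial elements from $x_p$ to $y_q$. Therefore $\delta(x,y)\le r+2=w+4$.
\end{proof}

\section{Groups with torsion}

Here we prove Theorem \ref{torsion}. Chains of bounded length do not suffice when $M=\alt(m)^n$ with $m$ large. We use in addition the centralizers in $M$ of elements of order $p$. These are large, but they tie several coordinates together, and this leads to a system of equations.

For a group $S$ and a partition $\mathcal P$ of a finite set $J$, let $D(\mathcal P)\le S^J$ be the group of functions $J\to S$ that are constant on each block of $\mathcal P$. The essential point in the next result is that $d_0$ does not depend on $J$.

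\begin{prop}\label{equations}
Let $p\ge2$ and $k=12p^2$. There is $d_0=d_0(p)$ such that the following holds for $S=\alt(d)$ with $d\ge d_0$. Let $\mathcal P_1,\dots,\mathcal P_{2k}$ be partitions of a finite set $J$ into blocks of size at most $p$. Suppose that, for each $i$, a block of $\mathcal P_{2i-1}$ and a block of $\mathcal P_{2i}$ have at most one common point. Then
\[S^J=D(\mathcal P_1)\cdots D(\mathcal P_{2k}).\]
\end{prop}

\begin{proof}
\emph{Step 1: a norm estimate.} For $j\in J$ let $V_j$ be an irreducible unitary representation of $S$, with character $\chi_j$. Let $V=\bigotimes_jV_j$, a representation of $S^J$. For $b\subseteq J$, let $\Pi_b$ be the orthogonal projection obtained by averaging the diagonal action of $S$ on the factors indexed by $b$. Then $\Pi_i=\prod_{b\in\mathcal P_i}\Pi_b$ is the average over $D(\mathcal P_i)$. We claim that, in the operator norm,
\begin{equation}\label{norm}
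\|\Pi_{2i-1}\Pi_{2i}\|\le(\dim V)^{-1/(4p^2)}.
\end{equation}

Let $b=b(j)$ and $b'=b'(j)$ be the blocks of $\mathcal P_{2i-1}$ and $\mathcal P_{2i}$ containing $j$, so that $b\cap b'=\{j\}$. For $s\in S$, let $\rho(s)$ be the action of $s$ on the factor $V_j$, and let $\sigma(s)$ be its diagonal action on the factors indexed by $b'\setminus\{j\}$. The operator $\Pi_b\rho(s)\sigma(s)\Pi_b$ does not change if $\rho(s)$ is replaced by $\rho(s^u)$ with $u\in S$. This is because $\Pi_b$ absorbs the diagonal action of $u$ on the factors indexed by $b$, and that action commutes with $\sigma(s)$. Averaging over $u$ and $s$, and using Schur's lemma, we get
\[\Pi_b\Pi_{b'}\Pi_b=\frac1{\chi_j(1)^2}\,\Pi_b\Bigl(\frac{\chi_j(1)}{|S|}\sum_{s\in S}\chi_j(s)\sigma(s)\Bigr)\Pi_b.\]
The operator in brackets is the orthogonal projection onto an isotypic component of $\sigma$. Hence $\|\Pi_b\Pi_{b'}\|\le\chi_j(1)^{-1}$.

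The set $b(j)\cup b'(j)$ meets $b(j')\cup b'(j')$ for at most $(2p-1)^2$ values of $j'$. So $J$ can be split into $4p^2$ classes, within each of which these sets are pairwise disjoint. One class $J_0$ satisfies $\prod_{j\in J_0}\chi_j(1)\ge(\dim V)^{1/(4p^2)}$. Now
\[\Pi_{2i-1}\Pi_{2i}=\Pi_{2i-1}\Bigl(\prod_{j\in J_0}\Pi_{b(j)}\Pi_{b'(j)}\Bigr)\Pi_{2i},\]
and \eqref{norm} follows.

\emph{Step 2: correlations.} Fix $g\in S^J$. Let $c=c_1\cdots c_{2k}$, where the $c_i\in D(\mathcal P_i)$ are independent and uniformly distributed. Put
\[\xi_j=\sum_{1\ne\chi\in\operatorname{Irr}(S)}\chi(1)\,\chi\bigl(c(j)g(j)^{-1}\bigr),\qquad \omega(I)=\E\prod_{j\in I}\xi_j\quad(I\subseteq J).\]
Thus $1+\xi_j$ equals $|S|$ if $c(j)=g(j)$, and $0$ otherwise. Expanding the product gives
\[\omega(I)=\sum_V\dim V\cdot\tr_V(\Pi_1\cdots\Pi_{2k}\,g^{-1}),\]
where $V=\bigotimes_jV_j$ runs over the irreducible representations with $V_j$ nontrivial exactly for $j\in I$. By \eqref{norm}, each summand has absolute value at most $(\dim V)^{2-k/(4p^2)}=(\dim V)^{-1}$. Therefore
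\[|\omega(I)|\le\epsilon^{|I|},\qquad\text{where }\ \epsilon=\sum_{1\neq\chi\in\operatorname{Irr}(S)}\chi(1)^{-1}.\]
By a theorem of Liebeck and Shalev \cite[Corollary 2.7]{LS}, $\epsilon\to0$ as $d\to\infty$. Put $\theta=2kp$, and choose $d_0\geq5$ so that $\theta^22^{\theta+1}\epsilon\le1/3$ for all $d\ge d_0$.

\emph{Step 3: positivity.} We use the induction familiar from the Lov\'asz local lemma and from Dobrushin's criterion for partition functions (see \cite{SS}). Join two distinct points of $J$ if they lie in a common block of some $\mathcal P_i$. This graph has degree at most $\theta$. If $I$ and $I'$ are disjoint and no edge joins them, then $\omega(I\cup I')=\omega(I)\omega(I')$, by independence. Let
\[\Phi(I)=\sum_{I'\subseteq I}\omega(I')=|S|^{|I|}\Pr\bigl(c(j)=g(j)\text{ for all }j\in I\bigr).\]
We prove by induction on $|I|$ that $\Phi(I)\ge\frac12\Phi(I\setminus\{j\})$ for every $j\in I$.

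Sort the subsets of $I$ containing $j$ according to the connected component $C$ of $j$ in them. This gives
\[\Phi(I)=\Phi(I\setminus\{j\})+\sum_C\omega(C)\,\Phi(I\setminus C^+),\]
where $C$ runs over the connected subsets of $I$ containing $j$, and $C^+$ consists of $C$ and its neighbours. By the inductive hypothesis,
\[0\le\Phi(I\setminus C^+)\le2^{(\theta+1)|C|}\,\Phi(I\setminus\{j\}).\]
There are at most $\theta^{2e}$ sets $C$ of size $e$, as one sees by traversing a spanning tree. So the sum over $C$ has absolute value at most $\sum_{e\ge1}3^{-e}\Phi(I\setminus\{j\})=\frac12\Phi(I\setminus\{j\})$. This completes the induction.

Since $\Phi(\emptyset)=1$, we get $\Phi(J)>0$. Thus $c=g$ with positive probability.
\end{proof}

\begin{lemma}\label{cover}
For every odd prime $p$ there are positive integers $m_0,h_0,s$ with the following property. Let $M=\alt(m)^n$, with $m\ge m_0$, be a normal subgroup of a finite group $G$, and let $t_0,\dots,t_s\in G$ satisfy $t_i^p=1$. Then there are an admissible subgroup $L$ and $M$-conjugates $t_i^*\in L$ of the $t_i$ such that
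\[M=X\,C_M(t_{s-1}^*)\,X\cdots X\,C_M(t_1^*)\,X,\]
where $X$ is the set of $x\in M$ for which there is a chain with $h_0$ terms from $L$ to $L^x$.
\end{lemma}

\begin{proof}
Put $d=2\lfloor m/(4p^2)\rfloor$, and take $m_0$ so large that $d\ge\max\{d_0(p),6\}$. Then $2p^2d\le m\le4p^2d$. We write $[m]=\{1,\dots,m\}$, and identify a subset $\Delta$ of $[m]$ with $\mathbb F_p^2\times[d]$.

\emph{The subgroup $L$.} Let $\sigma$ be the permutation $(\alpha,\beta,\gamma)\mapsto(\alpha+1,\beta,\gamma)$ of $\Delta$. Extend its $pd$ cycles to a set of $\lfloor m/p\rfloor$ disjoint $p$-cycles, and let $E\le\sym(m)$ be the group that they generate. At least $pd$ of these cycles lie outside $\Delta$. So every permutation of order dividing $p$ is conjugate to an element of $E$ that acts on $\Delta$ either as $\sigma$ or trivially.

Choose one of the cycles outside $\Delta$, and let $\tau$ be a $(p-1)$-cycle within its support that normalizes the group it generates. As $\tau$ is odd, $K=E\langle\tau\rangle$ is admissible in $\sym(m)$. Put $L=\widehat K$.

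\emph{The elements $t_i^*$.} Let $(k_1,\dots,k_n)\pi$ be the image of $t_i$ in $\sym(m)\wr\sym(n)$. Since $t_i^p=1$, we can conjugate by an element of $\sym(m)^n$ so that $k_j=1$ whenever $j\pi\ne j$, while for $j\pi=j$ the element $k_j$ lies in $E$ and acts on $\Delta$ as $\sigma$ or trivially. Now $\sym(m)^n=M\langle\tau\rangle^n$, where $\langle\tau\rangle^n\le K^n$ fixes $\Delta\times[n]$ pointwise. Hence $t_i$ has an $M$-conjugate $t_i^*\in L$ that acts on $\Delta\times[n]$ in the way just described.

Write $\Delta\times[n]=J\times[d]$, where $J=\mathbb F_p^2\times[n]$. Then $t_i^*$ acts on this set through a permutation of $J$. That permutation sends $(\alpha,\beta,j)$ to $(\alpha+e_j,\beta,j\pi)$, where $e_j\in\{0,1\}$, and $e_j=0$ if $j\pi\neq j$. Let $\mathcal P_i$ be the partition of $J$ into its cycles. Inside $Q=\alt(d)^J\le M$ we have
\[D(\mathcal P_i)\le C_M(t_i^*).\]
The blocks of $\mathcal P_i$ have size at most $p$, and the coordinate $\beta$ is constant on each of them.

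\emph{Covering $Q$.} Let $Z\cong\sym(p^2)$ be the group permuting the $p^2$ copies of $[d]$ in $\Delta$. Since $d$ is even, $Z\le\alt(m)$. The group $Z^n\le M$ acts on $J$. For each $i$ there is $\zeta_i\in Z^n$ such that $\beta$ is injective on every block of $\mathcal P_i^{\zeta_i}$. Indeed, on a cycle $(j_0,\dots,j_{p-1})$ of $\pi$ we use $(\alpha,\beta)\mapsto(\alpha,\beta+l)$ in the coordinate $j_l$, and at a fixed point of $\pi$ we use $(\alpha,\beta)\mapsto(\beta,\alpha)$.

Thus a block of any $\mathcal P_{i'}$ meets a block of any $\mathcal P_i^{\zeta_i}$ in at most one point. Also $D(\mathcal P_i^{\zeta_i})=D(\mathcal P_i)^{\zeta_i}$. Apply Proposition \ref{equations}, using the two kinds of partition alternately. For any indices $i_1,\dots,i_{2k}$, where $k=12p^2$, we obtain
\begin{equation}\label{Q}
Q\subseteq Z^n\,C_M(t_{i_1}^*)\,Z^n\cdots Z^n\,C_M(t_{i_{2k}}^*)\,Z^n.
\end{equation}

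\emph{Covering $M$.} If $U,U'\subseteq[m]$ and $|U\cap U'|\ge\max\{2,|U'\setminus U|\}$, then
\[\alt(U\cup U')=\alt(U)\alt(U')\alt(U).\]
To see this, let $g\in\alt(U\cup U')$. An element of $\sym(U)$ moves $(U'\setminus U)g$ into $U'$, and an element of $\sym(U')$ then returns each of these points to its original position. So $g\in\sym(U)\sym(U')\sym(U)$, and the parities can be corrected with a transposition of $U\cap U'$.

Hence $\alt(e')$ is a product of three natural copies of $\alt(e)$ whenever $6\le e\le e'\le3e/2$. Since $m\le4p^2d$, it follows that $\alt(m)$ is a product of $b$ conjugates of $\alt(d)$, with $b$ depending only on $p$. So $M=Q^{f_1}\cdots Q^{f_b}$ for some $f_l\in\alt(m)$, embedded diagonally in $M$. Put
\[f_0=1,\qquad s=2kb+1,\qquad Y=\bigcup_{0\le l,l'\le b}Zf_lf_{l'}^{-1}Z\subseteq\alt(m).\]
By \eqref{Q}, the required equality holds with the Cartesian power $Y^n$ in place of $X$.

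It remains to choose $h_0$ so that $Y^n\subseteq X$. The size of $Y$ is bounded in terms of $p$. Every permutation is a product of two elements of order at most $2$, so $Y$ lies in a product of $2|Y|$ Sylow $2$-subgroups of $\sym(m)$. A Sylow $2$-subgroup containing the $2$-part of $\tau$ has admissible intersection with $K$. By Lemma \ref{simple}(1), there is therefore a chain from $K$ to $K$ whose product contains $Y$ and whose number of terms $h_0$ depends only on $p$. Lemma \ref{hat} gives $Y^n\subseteq X$.
\end{proof}

\begin{lemma}\label{marked}
For every odd prime $p$ there are positive integers $h,s$ with the following property. Let $M$ be a minimal normal subgroup of a finite group $G$, and let $z_0,\dots,z_{sh}$ be a walk of $p$-elements in $G/M$. For $0\le i\le s$ let $t_i$ be a preimage of $z_{ih}$ with $t_i^p=1$. Then the walk lifts to a walk $y_0,\dots,y_{sh}$ of $p$-elements such that $y_0=t_0$, $y_{sh}=t_s$ and each $y_{ih}$ is conjugate to $t_i$.
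\end{lemma}

\begin{proof}
Take $m_0,h_0,s$ from Lemma \ref{cover}. By Lemma \ref{simple} we can choose $h\ge\max\{h_0,3\}$ such that $h\ge w(S)+2$ for every nonabelian simple group $S$ other than the groups $\alt(m)$ with $m\ge m_0$. If $M$ is not a power of one of these alternating groups, put $y_{ih}=t_i$ and apply Lemma \ref{twoends} to each of the $s$ segments.

Otherwise we use the notation of Lemma \ref{cover}. Write $t_0=(t_0^*)^u$ and $t_s=(t_s^*)^v$ with $u,v\in M$, and
\[vu^{-1}=x_sc_{s-1}x_{s-1}\cdots c_1x_1,\qquad x_i\in X,\quad c_i\in C_M(t_i^*).\]
Put $c_s=1$, $g_0=u$, $g_i=c_ix_ig_{i-1}$ and $y_{ih}=(t_i^*)^{g_i}$. Then $g_s=v$, so $y_0=t_0$ and $y_{sh}=t_s$. For $1\le i\le s$ we have
\[y_{(i-1)h}\in L^{g_{i-1}},\qquad y_{ih}=(t_i^*)^{x_ig_{i-1}}\in L^{x_ig_{i-1}}.\]
As $x_i\in X$, these two subgroups are the ends of a chain with $h$ terms. Lemma \ref{along} now lifts the $i$th segment.
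\end{proof}

\begin{proof}[Proof of Theorem \ref{torsion}]
We may assume that $R(G)=1$ and that $G$ is infinite. Let $t\in G$ have order $p$. Every Sylow $p$-subgroup contains a conjugate of $t$, so every nontrivial $p$-element is within distance $1$ of such a conjugate.

If $p=2$, Lemma \ref{dense}(2) shows that every vertex is within distance $4$ of an involution. Two involutions generate a prosoluble group, so the diameter is at most $9$.

Let $p$ be odd, take $h,s$ from Lemma \ref{marked}, and choose an open normal subgroup $N_0$ with $t\notin N_0$. Let $u\in N_0$, and start from the constant walk of length $sh$ at $tN_0=t^uN_0$. Given an open normal subgroup $N\le N_0$ of $G$, we lift this walk through the chief factors between $N_0$ and $N$. Lemma \ref{marked} allows us to keep three properties at every stage: all terms are $p$-elements, the ends are the images of $t$ and $t^u$, and every $h$th term is conjugate to the image of $t$. The last property provides the elements $t_i$ for the next stage.

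Compactness, as in the proof of Theorem \ref{alternating}, gives a walk of length $sh$ from $t$ to $t^u$ inside $tN_0$. So $\delta(t,t^u)\le sh$ for all $u\in N_0$.

Now let $g\notin N_0$. By Lemma \ref{dense}(1) we can write $g=uy$ with $u\in N_0$ and $\delta(t,y)\le6$. Then
\[\delta(t,t^g)\le\delta(t,y)+\delta(y,t^y)+\delta(t^y,t^{uy})\le12+sh.\]
By the same lemma, every vertex is within distance $6$ of a nontrivial $p$-element, and hence within distance $7$ of a conjugate of $t$. So the diameter is at most $sh+26$.
\end{proof}

\section{Solubilizers in wreath products}

In this section we prove Theorem \ref{free}, Proposition \ref{sharp} and Theorem \ref{families}. For a finite group $T$, the wreath product $\sym(m)\wr T$ is taken with respect to the regular action, so it acts on $[m]\times T$. We use the inequality $m!/2>(m/e)^m$, where $e$ is Euler's number. We also use Dixon's theorem \cite{Dixon} that a soluble subgroup of $\sym(m)$ has order at most $24^{(m-1)/3}$.

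\begin{lemma}\label{count}
For every $m\ge5$ there is an integer $\ell=\ell(m)$ with the following property. Let $T$ be a group of order $k$ and let $W=\sym(m)\wr T$. If the image of $x\in W$ in $T$ has order at least $\ell$, then $|\Omega_{\mathfrak S}(x,W)|\le3^{mk}$.
\end{lemma}

\begin{proof}
Let $y\in\Omega_{\mathfrak S}(x,W)$, and write
\[(\omega,i)x=(\omega x_i,it),\qquad(\omega,i)y=(\omega y_i,it'),\]
with $x_i,y_i\in\sym(m)$ and $t,t'\in T$. There are $k$ choices for $t'$, and we fix one of them. The group $\langle t,t'\rangle$ has at most $k/\ell$ orbits on $T$. Fix a point $o$ in each orbit.

For $i$ in the orbit of $o$, let $E_i$ be the set of $f\in\sym(m)$ for which some element of $\langle x,y\rangle$ sends $(\omega,o)$ to $(\omega f,i)$ for all $\omega$. Then $E_o$ is a soluble subgroup of $\sym(m)$, the set $E_i$ is a right coset of $E_o$, and
\[E_{it}=E_ix_i,\qquad E_{it'}=E_iy_i.\]

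Let $\nu$ be the number of subgroups of $\sym(m)$. The subgroups $E_o$ can be chosen in at most $\nu^{k/\ell}$ ways. By the first relation, all the $E_i$ are then determined by one coset for each cycle of $t$. These cosets can be chosen in at most $(m!)^{k/\ell}$ ways. By the second relation, $y_i$ lies in $E_i^{-1}E_{it'}$, a set of size $|E_o|\le24^{m/3}$. Hence
\[|\Omega_{\mathfrak S}(x,W)|\le k\,(\nu\, m!)^{k/\ell}\,24^{mk/3}.\]
Since $k\ge\ell$ and $24^{1/3}<3$, this is at most $3^{mk}$ when $\ell$ is large enough in terms of $m$.
\end{proof}

We enlarge $\ell=\ell(m)$, if necessary, so that also $(m!/2)^{1-1/\ell}>(m/3)^m$.

\begin{lemma}\label{lower}
Let $m\ge5$, let $G$ be a profinite group whose nontrivial elements all have order at least $\ell(m)$ (possibly infinite), and let $x,y\in G\setminus\{1\}$. Suppose that, for every finite quotient $T=G/N$ and every $b\in\alt(m)^T$, the projection $G\to T$ lifts to a homomorphism $G\to\sym(m)\wr T$ with $x\mapsto xN$ and $y\mapsto(yN)^b$. Then every walk of nontrivial elements from $x$ to $y$ has length at least $\lfloor\log_3m\rfloor$.
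\end{lemma}

\begin{proof}
Take such a walk, of length $r$. Choose $N$ so that all its terms have order at least $\ell$ in $T=G/N$, and let $k=|T|$. Consider the walks of length $r$ in $\sym(m)\wr T$ that start at $xN$ and whose terms have images of order at least $\ell$ in $T$. By Lemma \ref{count}, they have at most $3^{rmk}$ different ends.

By hypothesis, every $(yN)^b$ is one of these ends. The centralizer of $yN$ in $\alt(m)^T$ has order at most $(m!/2)^{k/\ell}$. Therefore
\[3^{rmk}\ge(m!/2)^{k(1-1/\ell)}>(m/3)^{mk},\]
which gives $r>\log_3m-1$.
\end{proof}

\begin{lemma}\label{products}
Let $G=H_1\amalg H_2$, where $H_1,H_2$ are nontrivial and not both of order $2$. Let $1\ne x\in H_1$ and $1\ne y\in H_2$. Then $x,y\notin R(G)$, and the homomorphisms required in Lemma \ref{lower} exist for every $m$.
\end{lemma}

\begin{proof}
Choose nontrivial finite quotients $A_i$ of $H_i$, not both of order $2$, in which the images $\bar x,\bar y$ of $x,y$ are nontrivial. The kernel $D$ of $A_1\amalg A_2\to A_1\times A_2$ is a free profinite group of rank $(|A_1|-1)(|A_2|-1)\ge2$. Such a group has no nontrivial normal prosoluble subgroup (see \cite[Chapter 8]{RZ}). If $x$ or $y$ were in $R(G)$, the nontrivial element $[\bar x,\bar y]$ would lie in $R(D)$, a contradiction.

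To obtain the homomorphism, map $H_1$ into $T$ by the projection, and map $H_2$ into $T^b$ by the projection followed by conjugation by $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
By a theorem of Herfort and Ribes \cite{HR}, an element of finite order in $H_1\amalg H_2$ is conjugate into one of the factors. So $G$ is torsion-free. By Lemmas \ref{products} and \ref{lower}, $x$ and $y$ are vertices, and a path between them would have length at least $\lfloor\log_3m\rfloor$ for every $m\geq5$. So there is no such path. Finally, a nonabelian free profinite group is the free product of $\widehat{\mathbb Z}$ and a nontrivial free profinite group, and both are torsion-free.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $\mathfrak C$ be the class of finite groups whose nonabelian composition factors are sections of $\alt(a)$. It is closed for subgroups, quotients and extensions. Let $F$ be the free pro-$\mathfrak C$ group on $x,y$. Then $F$ is projective, and hence torsion-free \cite[Sections 7.6 and 7.7]{RZ}. Mapping $x,y$ to a generating pair of $\alt(5)$ shows that $x,y\notin R(F)$. Since $\alt(a)\wr T\in\mathfrak C$ for every $T\in\mathfrak C$, Lemma \ref{lower} applies with $m=a$. This proves the first statement.

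For the second, fix $m\geq5$ and let $p\ge\ell(m)$ be an odd prime. By \cite{HR}, the nontrivial elements of $C_p\amalg C_p$ have order $p$ or infinite order. Lemmas \ref{products} and \ref{lower} show that the diameter is at least $\lfloor\log_3m\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{families}]
(1) If both factors are torsion-free, apply Theorem \ref{free}. Otherwise one of them contains an element of prime order. This element lies outside the radical by Lemma \ref{products}, so Theorem \ref{torsion} applies.

(2) We first recall the standard fact that every epimorphism of $G$ onto a finite group $T$ lifts to an epimorphism onto $\sym(m)\wr T$. Let $L/K$ be the corresponding Galois extension, with basis $\omega_1,\dots,\omega_k$, and let $\mathbf u=(u_{ij})$ be an $m\times k$ array of indeterminates. The $mk$ elements $v_{i,\sigma}=\sum_ju_{ij}\omega_j^\sigma$, with $\sigma\in T$, generate $L(\mathbf u)$ over $L$. So the polynomials $X^m+\sum_iv_{i,\sigma}X^{m-i}$ are independent general polynomials, permuted regularly by $T$. The splitting field of their product over $L(\mathbf u)$ is Galois over $K(\mathbf u)$ with group $\sym(m)\wr T$. Since $K$ is Hilbertian, a specialization of $\mathbf u$ gives the required epimorphism (see \cite[Chapter 13]{FJ}).

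In particular $G$ is infinite. Since $R(\sym(5)\wr T)=1$ for all $T$, we also get $R(G)=1$. By the Artin--Schreier theorem, $G$ contains an involution if $K$ is formally real, and is torsion-free otherwise. In the first case $\Ga(G)$ is connected by Theorem \ref{torsion}.

Suppose that $G$ is torsion-free, and fix $x\ne1$. For $r\ge1$ put $m=3^{r+1}$. For an open normal subgroup $N$, let $B_{r,N}$ be the set of ends of the walks of length $r$ from $x$ whose terms all have order at least $\ell(m)$ modulo $N$. As $K$ is countable, there are countably many of these compact sets. They cover the component of $x$.

Let $N'\le N$ be an open normal subgroup of index $k$, and lift $G\to G/N'$ to an epimorphism onto $W=\sym(m)\wr(G/N')$. By Lemma \ref{count}, the image of $B_{r,N}$ in $W$ has at most $3^{rmk}=(m/3)^{mk}$ elements, while $|W|\ge(m/e)^{mk}$. So $B_{r,N}$ has measure at most $(e/3)^{mk}$. Since $k$ can be arbitrarily large, $B_{r,N}$ is null. Hence the component of $x$ is null, and $\Ga(G)$ is disconnected.
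\end{proof}

\begin{thebibliography}{99}

\bibitem{AGN} M. Ab\'ert, T. Gelander and N. Nikolov, \emph{Rank, combinatorial cost, and homology torsion growth in higher rank lattices}, Duke Math. J. 166 (2017), 2925--2964.

\bibitem{almm} B. Akbari, M. L. Lewis, J. Mirzajani and A. R. Moghaddamfar, \emph{The solubility graph associated with a finite group}, Internat. J. Algebra Comput. 30 (2020), 1555--1564.

\bibitem{AG} M. Aschbacher and R. Guralnick, \emph{Solvable generation of groups and Sylow subgroups of the lower central series}, J. Algebra 77 (1982), 189--201.

\bibitem{BLN} T. C. Burness, A. Lucchini and D. Nemmi, \emph{On the soluble graph of a finite group}, J. Combin. Theory Ser. A 194 (2023), 105708.

\bibitem{CGLMS} J. Cannon, M. Garonzi, D. Levy, A. Mar\'oti and I. I. Simion, \emph{Groups equal to a product of three conjugate subgroups}, Israel J. Math. 215 (2016), 31--52; arXiv:1501.05676.

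\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{DLMS} E. Detomi, A. Lucchini, M. Morigi and P. Shumyatsky, \emph{Probabilistic properties of profinite groups}, arXiv:2304.04573.

\bibitem{Dixon} J. D. Dixon, \emph{The Fitting subgroup of a linear solvable group}, J. Austral. Math. Soc. 7 (1967), 417--424.

\bibitem{FJ} M. D. Fried and M. Jarden, \emph{Field arithmetic}, 3rd ed., Springer, 2008.

\bibitem{GLMS} M. Garonzi, D. Levy, A. Mar\'oti and I. I. Simion, \emph{Factorizations of finite groups by conjugate subgroups which are solvable or nilpotent}, arXiv:1501.05678.

\bibitem{GLO} M. Garonzi, A. Lucchini and N. Otmen, \emph{Profinite groups with many elements with large nilpotentizer and generalizations}, arXiv:2505.16589.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.

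\bibitem{HR} W. Herfort and L. Ribes, \emph{Torsion elements and centralizers in free products of profinite groups}, J. Reine Angew. Math. 358 (1985), 155--161.

\bibitem{Kechris} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{LS} M. W. Liebeck and A. Shalev, \emph{Fuchsian groups, coverings of Riemann surfaces, subgroup growth, random quotients and random walks}, J. Algebra 276 (2004), 552--601.

\bibitem{Lsol} A. Lucchini, \emph{Solubilizers in profinite groups}, arXiv:2310.02034.

\bibitem{RZ} L. Ribes and P. Zalesskii, \emph{Profinite groups}, 2nd ed., Springer, 2010.

\bibitem{SS} A. D. Scott and A. D. Sokal, \emph{The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma}, J. Stat. Phys. 118 (2005), 1151--1261.

\end{thebibliography}
\end{document}
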